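\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Centr}{\mathsf{Centr}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On the Lazard correspondence\\ in semi-abelian categories}
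\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the nilpotent part of a semi-abelian category is linear away from small primes: we prove that the objects of class at most $c$ on which $c!$ is invertible are the algebras over a canonical operad; we deduce a classification of the semi-abelian categories consisting of such objects; we obtain a Baker--Campbell--Hausdorff formula in every semi-abelian variety; we describe central extensions by multilinear data, and identify the Barr--Beck cohomology of these objects with operadic cohomology.
\end{abstract}

\section*{Introduction}

The axioms of a \emph{semi-abelian category} \cite{JMT} account for a large part of the homological algebra that groups and Lie algebras have in common. Gran and Van der Linden showed in \cite{GVdL} that this includes the low-dimensional cohomology: in a semi-abelian category monadic over sets, $H^2(Y,A)$ classifies the central extensions of $Y$ by $A$, and it is subject to a five term exact sequence and to a universal coefficient theorem. For nilpotent groups, the resemblance with Lie algebras has a stronger explanation. By the theorems of Baer \cite{Baer}, Mal'tsev \cite{Maltsev} and Lazard \cite{Lazard54}, the groups and the Lie rings of class at most $c$ form \emph{equivalent categories} as soon as $c!$ is inverted. One is thus led to ask whether this is a peculiarity of groups, or again a consequence of the semi-abelian axioms.

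We prove that it is a consequence of the axioms alone. Let $\Ac$ be any semi-abelian category; it need not be a variety, nor have enough projectives. Write $\gamma_nX$ for the $n$-fold Higgins commutator $[X,\dots,X]$, and call $X$ a \emph{Lazard object} when $\gamma_{c+1}X=0$ and $c!$ is invertible on each $\gamma_nX/\gamma_{n+1}X$. We obtain:
\begin{itemize}
\item an equivalence between the Lazard objects of $\Ac$ and the algebras over an operad on the abelian ones, whose terms are the multilinearized cosmash products (Theorem~\ref{Theorem-Main});
\item a universal property of the resulting ``Lie functor'', and with it a classification: the semi-abelian categories all of whose objects are Lazard correspond exactly to the $\Z[1/c!]$-linear abelian categories equipped with an operad of class at most $c$ (Theorem~\ref{Theorem-Universal} and Corollary~\ref{Corollary-Classification});
\item for every semi-abelian variety, a term equivalence with a variety of multilinear algebras, that is, a Baker--Campbell--Hausdorff formula together with its inverse (Theorem~\ref{Theorem-Varieties});
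\item a multilinear description of central extensions, a natural splitting of the universal coefficient sequence of \cite{GVdL} for abelian objects, and a comparison with operadic (co)homology in all degrees (Theorems~\ref{Theorem-H2} and~\ref{Theorem-Comparison}).
\end{itemize}
No prime $p\leq c$ can be left uninverted (Remark~\ref{Remark-Sharp}).

Correspondences of this kind have mostly been found one variety at a time: see \cite{MPS} for loops and Sabinin algebras, and \cite{Smoktunowicz,Trappeniers} for braces and skew braces. (The work on braces also allows one-sided nilpotency conditions, which we do not cover.) In the opposite direction, \cite{BO} constructs loops from nilpotent algebras. The project of linearizing semi-abelian categories by means of cross-effects and operads is due to Hartl. To our knowledge, it had been carried as far as varieties of class two, in Defourneau's thesis \cite{Defourneau}; the binary term of our operad is the bilinear product recently studied by Deval, Hartl and Van der Linden \cite{DHVdL}. A homotopical relative of our classification is due to Heuts \cite{Heuts}. As to the method, the use of homotheties to separate degrees goes back to Lazard \cite{Lazard55}, and nilpotent theories were analysed as towers of linear extensions by Jibladze and Pirashvili \cite{JP}. In our situation neither an addition nor homotheties are given. We construct the homotheties on projective objects, one central extension at a time, and their rigidity then produces the addition.

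The first section contains what we need about cosmash products. In Section~\ref{Section-Operads} we define operads on an abelian category and study their algebras. The homotheties are constructed in Section~\ref{Section-Dilations}, and in Section~\ref{Section-Projective} we derive the correspondence for a category with enough projectives. In Section~\ref{Section-Correspondence} this assumption is removed and the main theorems are proved. Section~\ref{Section-Varieties} treats varieties, and the last section is devoted to cohomology.

\section{Cosmash products and nilpotency}\label{Section-Cosmash}

In this section we collect some properties of cosmash products \cite{CJ}, most of which may be found in \cite{HL,HVdL,DHVdL}. We refer to \cite{BB} for the basic theory of a semi-abelian category $\Ac$. In particular, $\Ac$ has finite colimits, its regular epimorphisms are cokernels, the image of a normal subobject along a regular epimorphism is normal, and the Short Five Lemma holds both for isomorphisms and for regular epimorphisms. The abelian objects form an abelian category $\Ab(\Ac)$, with reflector $\ab\colon\Ac\to\Ab(\Ac)$.

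A functor between semi-abelian categories is \emph{exact} when it preserves finite limits and regular epimorphisms. It then preserves short exact sequences. It also preserves reflexive coequalizers, because the image of a reflexive pair is the kernel pair of its coequalizer.

\begin{definition}
Let $G$ be a functor between semi-abelian categories such that $G0=0$. Write $e_i$ for the idempotent of $X_1+\dots+X_n$ which is zero on $X_i$ and the identity on the other summands. The \emph{$n$-th cross-effect} of $G$ is
\[
\cre_nG(X_1,\dots,X_n)=\textstyle\bigcap_i\ker G(e_i)\leq G(X_1+\dots+X_n).
\]
The $n$-th cross-effect of $1_\Ac$ is the \emph{cosmash product} $X_1\diamond\dots\diamond X_n$.
\end{definition}

\begin{proposition}\label{Proposition-Cross}
The functor which sends an object with $n$ commuting idempotents to the intersection of their kernels is exact. Hence $\cre_n$ preserves short exact sequences of functors; and if $G$ preserves regular epimorphisms, or reflexive coequalizers, then so does $\cre_nG$.
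\end{proposition}
\begin{proof}
By iteration we may take $n=1$. Finite limits are clearly preserved. Let $f\colon(X,e)\to(Y,e')$ be a regular epimorphism. Then $M=f(\ker e)$ is normal in $Y$ and contained in $\ker e'$. If $q\colon Y\to Y/M$ is the quotient, then $qf$ vanishes on $\ker e$, so that $qf=qfe=qe'f$. Thus $q=qe'$ and $\ker e'\leq M$.
\end{proof}

The \emph{Higgins commutator} $\gamma_nX$ is the image of $X^{\diamond n}$ along the codiagonal $X+\dots+X\to X$. It is a normal subobject of $X$, functorial in $X$, and preserved by regular epimorphisms. Note that
\begin{equation}\label{Equation-Cosmash}
X_1\diamond\dots\diamond X_n\leq\gamma_n(X_1+\dots+X_n).
\end{equation}
A subobject $K\leq X$ is \emph{central} when it cooperates with $1_X$, i.e.\ when $K+X\to X$ factors over $K\times X$; equivalently, when $K\diamond X\to X$ is zero. Thus $\ab X=X/\gamma_2X$. Folding two summands maps $X^{\diamond(n+1)}$ to $X^{\diamond n}$, so that $\gamma_{n+1}X\leq\gamma_nX$. Moreover, $X^{\diamond n}\diamond X$ covers $\gamma_nX\diamond X$ and maps to $X^{\diamond(n+1)}$ over $X$. Hence
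\[
\gr_nX=\gamma_nX/\gamma_{n+1}X
\]
is central in $X/\gamma_{n+1}X$.

We say that $X$ is \emph{of class at most $c$} when $\gamma_{c+1}X=0$. Such objects form a Birkhoff subcategory $\Nil_c(\Ac)$, with reflector $X\mapsto X/\gamma_{c+1}X$. It is semi-abelian, and by Proposition~\ref{Proposition-Cross} the $\gamma_n$ may be computed either in it or in $\Ac$. When $\Ac$ is algebraically coherent \cite{CGVdL}, as are groups, rings and Lie algebras, one has $\gamma_{n+1}X=[\gamma_nX,X]$ by \cite{SVdL}, so that this is the usual notion of nilpotency.

\begin{definition}
The \emph{$n$-th multilinear product} of $\Ac$ is the symmetric functor $O_n=\cre_n\gr_n\colon\Ac^n\to\Ab(\Ac)$.
\end{definition}

\begin{proposition}\label{Proposition-Multilinear}
For every $n\geq1$:
\begin{enumerate}
\item $\cre_m\gr_n=0$ when $m>n$;
\item the codiagonal induces an epimorphism $O_n(X,\dots,X)\to\gr_nX$;
\item $O_n(X_1,\dots,X_n)\cong O_n(\ab X_1,\dots,\ab X_n)$, and on $\Ab(\Ac)$ the functor $O_n$ is additive and right exact in each variable.
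\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{Proposition-Cross}, $\cre_m(1_\Ac/\gamma_{n+1})$ is the image of the $m$-fold cosmash product, which is zero for $m>n$ by (\ref{Equation-Cosmash}). This gives 1. The short exact sequence $\gr_n\to1_\Ac/\gamma_{n+1}\to1_\Ac/\gamma_n$ now shows that $O_n=\cre_n(1_\Ac/\gamma_{n+1})$ is the image of the $n$-fold cosmash product, whence 2.

Let $G$ be $O_n$, considered as a functor of one of its variables. It preserves reflexive coequalizers, because $1_\Ac/\gamma_{n+1}$ does. Its values are abelian, so that
\[
G(X+X')=GX\oplus GX'\oplus\cre_2G(X,X').
\]
The last summand is a value of $\cre_{n+1}\gr_n$, hence zero. Thus $G\colon\Ac\to\Ab(\Ac)$ preserves finite colimits. The arrow $G(X\diamond X)\to G(X+X)=GX\oplus GX$ is zero, and $\ab X$ is the cokernel of $X\diamond X\to X$; therefore $GX\cong G(\ab X)$. Since finite colimits in $\Ab(\Ac)$ are abelianized colimits of $\Ac$, the restriction of $G$ preserves them.
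\end{proof}

From now on we fix $c\geq1$ and write
\[
N=c!,\qquad k=\Z[1/N],\qquad\Gamma=k^\times.
\]
An abelian object is \emph{$k$-linear} when multiplication by $N$ is invertible on it. The previous proposition and the Short Five Lemma give

\begin{corollary}\label{Corollary-Graded}
Let $f\colon X\to Y$ be an arrow of $\Nil_c(\Ac)$. If $\ab f$ is an epimorphism, then $f$ is a regular epimorphism. If $X=Y$ and $\ab f$ is multiplication by $\lambda$, where $\lambda\in\Z$, or $\lambda\in k$ and $\gr_1X,\dots,\gr_cX$ are $k$-linear, then $\gr_nf=\lambda^n$.\hfill\qed
\end{corollary}

\begin{definition}
A \emph{Lazard object} is an object $X$ of class at most $c$ such that every $\gr_nX$ is $k$-linear. We write $\Ac_c$ for the full subcategory of Lazard objects, and $\Ab(\Ac)_k$ for the abelian category of $k$-linear abelian objects. When $\Ac_c=\Ac$, we call $\Ac$ a \emph{Lazard category}.
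\end{definition}

\section{Operads on an abelian category}\label{Section-Operads}

In this section we describe the linear side of the correspondence. We say that an action of $\Gamma$ on a $k$-linear object has \emph{weight $n$} when each $\lambda$ acts as $\lambda^n$.

\begin{proposition}\label{Proposition-Weights}
\begin{enumerate}
\item If $M$ is a $k$-module of weight $j$, where $1\leq j<c$, then the group cohomology $H^i(\Gamma,M)$ is zero for all $i\geq0$.
\item Let $\Gamma$ act on an object $M$ of an abelian category, preserving a filtration $M=M_1\geq\dots\geq M_{c+1}=0$ such that $M_n/M_{n+1}$ is $k$-linear of weight $n$. Then $M$ is the direct sum of subobjects $M^{(n)}$ of weight $n$, and $M_n=\bigoplus_{m\geq n}M^{(m)}$. Equivariant arrows respect these decompositions.
\end{enumerate}
\end{proposition}
\begin{proof}
For $1\leq j<c$, the elements $\lambda^j-1$ with $\lambda\in\Gamma$ generate the unit ideal of $k$. Indeed, a maximal ideal is generated by a prime $p>c$, and the units $1,\dots,c$ cannot all be roots of $x^j-1$ modulo $p$. Since $\Gamma$ is abelian, it acts trivially on $H^i(\Gamma,M)$. Each $\lambda^j-1$ therefore annihilates this group, and 1 follows.

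The kernels $I_1,\dots,I_c$ of the characters $k[\Gamma]\to k$, $\lambda\mapsto\lambda^n$, are pairwise comaximal for the same reason. In 2, the object $M$ is $k$-linear and annihilated by $I_1\cdots I_c$, so that the Chinese Remainder Theorem applies.
\end{proof}

\begin{definition}\label{Definition-Operad}
Let $\Bc$ be a $k$-linear abelian category. An \emph{operad of class at most $c$} on $\Bc$ consists of symmetric functors $O_n\colon\Bc^n\to\Bc$ for $1\leq n\leq c$, additive and right exact in each variable, with $O_1=1_\Bc$, and of a monad structure on
\[
T=T_1\oplus\dots\oplus T_c,\qquad T_nV=O_n(V,\dots,V)_{S_n},
\]
whose unit is the inclusion of $T_1$. Its category of \emph{algebras} is $\Bc^T$.
\end{definition}

Expanding by additivity shows that $\cre_mT_n$ is zero for $m>n$, that $\cre_nT_n=O_n$, and that $\cre_mT_n(V,\dots,V)\to T_nV$ is an epimorphism for $m\leq n$. The terminology is justified by the following observation.

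\begin{proposition}\label{Proposition-Composition}
The multiplication $\mu$ of $T$ restricts to, and is determined by, natural composition maps
\[
O_n\bigl(O_{m_1}(V_1,\dots),\dots,O_{m_n}(\dots,V_m)\bigr)\to O_m(V_1,\dots,V_m),
\]
where $m=m_1+\dots+m_n$, and the codomain is zero when $m>c$.
\end{proposition}
\begin{proof}
Let $M(V_1,\dots,V_m)$ be the domain and $W=\bigoplus V_i$. Since $M$ vanishes when one of its variables does, the natural arrow $M(V_1,\dots,V_m)\to TTW\to TW$ lands in $\cre_mT$. This is zero when $m>c$. Otherwise, scalars act on $M$ with weight $m$, so that the arrow lands in $\cre_mT_m=O_m$. Finally, $TTV$ is the sum of the images of the objects $M(V,\dots,V)$.
\end{proof}

The usual operad axioms for these maps are the restrictions of the monad axioms to the multilinear summands.

\begin{proposition}\label{Proposition-Algebras}
For an operad as above, $\Bc^T$ is a Lazard category. The forgetful functor $U$ is exact and identifies $\Ab(\Bc^T)$ with $\Bc$, the multilinear products are the given $O_n$, and $U\gamma_nX$ is the image of $\bigoplus_{m\geq n}T_mUX\to UX$.
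\end{proposition}
\begin{proof}
A functor which preserves reflexive coequalizers in each variable preserves them jointly. Hence $T$ preserves them, and $U$ creates finite limits and reflexive coequalizers. As $U$ is conservative and $\Bc$ is abelian, $\Bc^T$ is pointed, exact and protomodular. Binary coproducts are obtained as reflexive coequalizers of free algebras.

The cosmash product of the free algebras $TV_1,\dots,TV_n$ has underlying object $\cre_nT(V_1,\dots,V_n)$. Thus $U\gamma_n(TV)=\bigoplus_{m\geq n}T_mV$, and the formula for $U\gamma_nX$ follows because $X$ is a quotient of $TUX$. In particular, $\gamma_{c+1}=0$, and the abelian objects are the algebras on which $T_2,\dots,T_c$ act as zero. Every $V$ carries exactly one such structure, namely that of $\ab(TV)$. Finally, $\gr_n(TV)=T_nV$, and $\cre_nT_n=O_n$.
\end{proof}

\section{Central extensions and dilations}\label{Section-Dilations}

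In this section, $\Ac$ has enough projectives and all its objects are of class at most $c$. Let
\[
0\to K\to X\to Y\to0
\]
be a central extension. Its kernel pair is $K\times X$, with the projection and the cooperator as its two arrows to $X$ \cite[Proposition 2.2 and its proof]{GVdL}. Hence, for $P$ projective, the abelian group $\Hom(\ab P,K)$ acts freely on $\Hom(P,X)$, with orbit set $\Hom(P,Y)$. We write this action as $(g,h)\mapsto g+h$. It is natural in $P$ and in the extension.

A \emph{test pair} $(P,f)$ is a projective object $P$ with an endomorphism $f$ such that $\ab f=N$. Every projective object occurs in a test pair.

\begin{proposition}\label{Proposition-Test}
Fix a class of test pairs such that every object is a regular quotient of one of its members. Then $X$ is Lazard if and only if
\[
f^*\colon\Hom(P,X)\to\Hom(P,X)
\]
is bijective for all these pairs. Lazard objects are closed under finite limits, images and reflexive coequalizers; and the domain of a central extension with $k$-linear kernel is Lazard if and only if its codomain is.
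\end{proposition}
\begin{proof}
Call $X$ \emph{good} when all these $f^*$ are bijective. Their injectivity passes to subobjects, their surjectivity to quotients. When $X$ is abelian, $f^*$ is multiplication by $N$; so the $f^*$ are injective (surjective) precisely when $N$ is a monomorphism (an epimorphism) on $X$. In a central extension with $k$-linear kernel, $f^*(g+h)=f^*g+Nh$, so that $f^*$ maps each orbit bijectively onto an orbit. Thus the domain is good if and only if the codomain is. In particular, Lazard objects are good.

Conversely, let $X$ be good and of class at most $n$. Then $N$ is an epimorphism on $\ab X$, hence on $\gamma_nX=\gr_nX$ by Proposition~\ref{Proposition-Multilinear}. It is also a monomorphism on this subobject of $X$. So $\gamma_nX$ is $k$-linear, $X/\gamma_nX$ is good, and by induction $X$ is Lazard.

Closure under finite limits and images is now clear. The coequalizer of a reflexive pair $d_0,d_1\colon Z\to X$ of Lazard objects is $X/K$, where $K=d_1(\ker d_0)$ is Lazard and normal. The kernel $K_n$ of $K\to X/\gamma_nX$ is Lazard, and so is its image $K_n/K_{n+1}$ in $\gr_nX$. This image is central in $X/K_{n+1}$, because the latter embeds in $X/K\times X/\gamma_{n+1}X$. Hence $X\to X/K$ is a composite of central extensions with $k$-linear kernels.
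\end{proof}

For the rest of this section, $\Ac$ is moreover a Lazard category.

\begin{definition}
A \emph{dilation} of a projective object $P$ is a group homomorphism $\delta\colon\Gamma\to\Aut(P)$ such that $\ab\delta_\lambda=\lambda$ for all $\lambda$.
\end{definition}

\begin{proposition}\label{Proposition-Dilations}
\begin{enumerate}
\item Every projective object admits a dilation.
\item If $P$ and $Q$ are projective objects with dilations, then every arrow $\ab P\to\ab Q$ lifts to a unique equivariant arrow $P\to Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $X_n=X/\gamma_{n+1}X$, and let $2\leq n\leq c$.

1. Let $G_n$ be the group of pairs $(\lambda,f)$ in $\Gamma\times\Aut(P_n)$ with $\ab f=\lambda$; likewise $G_1\cong\Gamma$. The homomorphism $G_n\to G_{n-1}$ is surjective. Indeed, as $P$ is projective, $f\in\Aut(P_{n-1})$ lifts to an endomorphism of $P_n$. This lift acts as $\lambda^i$ on $\gr_iP$ by Corollary~\ref{Corollary-Graded}, and is thus invertible.

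The kernel consists of the automorphisms $1+h$, for $h$ in $M=\Hom(\ab P,\gr_nP)$. Naturality of the action gives
\[
(1+h)(1+h')=1+(h+h'),\qquad f(1+h)f^{-1}=1+\lambda^{n-1}h
\]
for $(\lambda,f)\in G_n$. Pulling back $G_n\to G_{n-1}$ along a homomorphic section $\Gamma\to G_{n-1}$ therefore yields an extension of $\Gamma$ by a $k$-module of weight $n-1$. It splits, since $H^2(\Gamma,M)=0$. By induction we obtain a section $\Gamma\to G_c$, which is a dilation.

2. The group $\Gamma$ acts on $\Hom(P,Q_n)$ by $g\mapsto\delta_\lambda g\delta_\lambda^{-1}$, and it acts trivially on $\Hom(P,Q_1)=\Hom(\ab P,\ab Q)$. The fibre of $\Hom(P,Q_n)\to\Hom(P,Q_{n-1})$ over a fixed point is an equivariant torsor under $M=\Hom(\ab P,\gr_nQ)$, which has weight $n-1$. It has a fixed point because $H^1(\Gamma,M)=0$, and only one because $H^0(\Gamma,M)=0$.
\end{proof}

Let $\Rc$ be the full subcategory of $\Ab(\Ac)$ determined by the objects isomorphic to $\ab P$ for some projective $P$. It is closed under finite sums, its objects are projective in $\Ab(\Ac)$, and every abelian object is a quotient of one of them.

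\begin{corollary}\label{Corollary-Section}
There is a functor $F\colon\Rc\to\Ac$ which preserves finite coproducts and has projective values, such that $\ab F\cong1_\Rc$ and $P\cong F(\ab P)$ for every projective $P$.
\end{corollary}
\begin{proof}
The projective objects with a dilation and the equivariant arrows form a category with finite coproducts, computed as in $\Ac$. By Proposition~\ref{Proposition-Dilations}, $\ab$ is an equivalence from this category to $\Rc$. Take a quasi-inverse and forget the dilations.
\end{proof}

\section{The projective case: the Lie functor}\label{Section-Projective}

Every object of an additive category is an abelian cogroup. Corollary~\ref{Corollary-Section} transports this structure to the projective objects of $\Ac$, and this is where the addition comes from.

\begin{proposition}\label{Proposition-Projective}
Let $\Ac$ be a Lazard category with enough projectives. There is an exact and conservative functor $L\colon\Ac\to\Ab(\Ac)$ which is the identity on $\Ab(\Ac)$ and has a left adjoint $F$. The monad $T=LF$ is an operad whose terms are the multilinear products $O_1,\dots,O_c$ of $\Ac$, and $T_nV\cong\gr_nFV$.
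\end{proposition}
\begin{proof}
For $X$ in $\Ac$, the functor $h_X=\Hom(F(-),X)$ on $\Rc^{\mathrm{op}}$ preserves finite products. It thus lifts uniquely to an additive functor with values in abelian groups. Since the objects $FV$ are projective, $X\mapsto h_X$ preserves finite limits and short exact sequences.

As $\Rc$ provides enough projectives, $B\mapsto\Hom(-,B)$ is an exact full embedding of $\Ab(\Ac)$ into the additive functors on $\Rc^{\mathrm{op}}$. Its image consists of the cokernels of arrows between representable functors, and is closed under extensions by the Horseshoe Lemma. When $X$ is abelian, $h_X=\Hom(-,X)$. An arbitrary $h_X$ is an iterated extension of the $h_{\gr_nX}$, so that it is represented by an abelian object $LX$:
\[
\Hom(V,LX)\cong\Hom(FV,X)\qquad(V\in\Rc).
\]
The functor $L$ so defined is exact, and may be chosen to be the identity on $\Ab(\Ac)$. It is conservative, because every object of $\Ac$ is a regular quotient of some $FV$. An arbitrary abelian object $V$ is the cokernel of an arrow $d$ of $\Rc$, and putting $FV=\operatorname{coker}Fd$ extends the above bijection to $V$. Thus $L$ has a left adjoint $F$. Taking $X$ abelian shows that the counit $FV\to V$ exhibits $V$ as $\ab FV$.

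The group $\Gamma$ acts on $TV=LFV$ through its action on $V$. The filtration $L\gamma_nFV$ has factors $\gr_nFV$, of weight $n$ by Corollary~\ref{Corollary-Graded}. Proposition~\ref{Proposition-Weights} gives a natural decomposition
\[
TV=T_1V\oplus\dots\oplus T_cV,\qquad T_nV\cong\gr_nFV.
\]
The unit $V\to TV$ is equivariant and is a section of $TV\to\ab FV=V$, so that it is the inclusion of $T_1V$. Since $F$ preserves coproducts,
\[
\cre_nT_n(V_1,\dots,V_n)\cong O_n(FV_1,\dots,FV_n)\cong O_n(V_1,\dots,V_n).
\]
By Proposition~\ref{Proposition-Multilinear}, the codiagonal induces an epimorphism $O_n(V,\dots,V)_{S_n}\to T_nV$. To see that it is a monomorphism we use the norm argument of \cite{EM}. The composite
\[
O_n(V,\dots,V)\to T_nV\to T_n(V^n)\to O_n(V,\dots,V)
\]
of the codiagonal, the diagonal and the projection $\prod_i(1-T_ne_i)$ expands, by additivity in each variable, as a sum indexed by the self-maps of $\{1,\dots,n\}$. The projection kills the terms indexed by non-surjective maps. What remains is $\sum_{\sigma\in S_n}\sigma$, which is monic on the coinvariants because $n!$ is invertible.
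\end{proof}

\section{The Lazard correspondence in semi-abelian categories}\label{Section-Correspondence}

We now dispense with projectives. Enlarging the universe if necessary, we may assume that a given semi-abelian category $\Nc$ is small. Recall that its pro-completion $\Pro(\Nc)$ is the dual of the locally finitely presentable category of left exact functors from $\Nc$ to sets \cite{AR}. The full embedding of $\Nc$ preserves finite limits and finite colimits, and cofiltered limits in $\Pro(\Nc)$ commute with both. For $Z$ in $\Nc$, the functor $\Hom(-,Z)$ turns cofiltered limits into colimits. Every diagram in $\Pro(\Nc)$ indexed by a finite category is a cofiltered limit of diagrams in $\Nc$ \cite{Meyer}.

The first assertion below is an instance of the stability results of \cite{Barr,JJ}, and the second is proved by Grothendieck's argument for the existence of injectives \cite{Tohoku}.

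\begin{proposition}\label{Proposition-Pro}
The category $\Pro(\Nc)$ is semi-abelian and has enough projectives, and $\Nc$ is closed in it under extensions. The functors $\gamma_n$ and $\gr_n$ extend those of $\Nc$ and preserve cofiltered limits.
\end{proposition}
\begin{proof}
Any construction by finite limits and finite colimits commutes with the embedding and with cofiltered limits. This gives the last assertion, and shows that a cofiltered limit of regular epimorphisms is a regular epimorphism. Now each semi-abelian axiom says that an arrow constructed in this way from a finite diagram is a regular epimorphism. For regularity, it is $X\times_YZ\to I\times_YZ$, where $I$ is the coequalizer of the kernel pair of $X\to Y$. For protomodularity, it is $K+Y\to X$, where $X\to Y$ is a split epimorphism with kernel $K$. For exactness, it is the comparison from a reflexive graph to the kernel pair of its coequalizer. Hence $\Pro(\Nc)$ is semi-abelian.

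The regular epimorphisms whose domain is a subobject of an object of $\Nc$ form, up to isomorphism, a set $\mathcal S$. Regular epimorphisms are stable under pullbacks and limits of transfinite towers. By the small object argument, applied in the dual category, every object is thus a regular quotient of an object $P$ which is projective with respect to $\mathcal S$. We claim that such a $P$ is projective. Given $g\colon P\to X/K$, consider the pairs consisting of a normal subobject $M\leq K$ of $X$ and a lifting $P\to X/M$ of $g$. Since $X/\bigcap M_i=\lim X/M_i$ for a chain $(M_i)$, there is a minimal such pair. If $M\neq0$, then some arrow from $X$ to an object of $\Nc$ is non-zero on $M$; let $X'$ and $M'$ be the images of $X$ and $M$. By the Short Five Lemma,
\[
X\to X/M\times_{X'/M'}X'
\]
is a regular epimorphism, and its kernel is strictly smaller than $M$. As $X'\to X'/M'$ is in $\mathcal S$, the arrow $P\to X/M$ lifts to this pullback, a contradiction.

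Finally, let $K\to X\to Y$ be a short exact sequence with $K$ and $Y$ in $\Nc$. Write $X$ as a cofiltered limit of objects $X_i$ of $\Nc$ over $Y$. Then $K$ is the limit of the kernels $K_i$ of $X_i\to Y$, with projections $p_i$. As $K$ is in $\Nc$, some $p_i$ has a retraction $r$. Since $p_irp_i=p_i$, some transition map $t\colon K_j\to K_i$ satisfies $p_irt=t$, and its image is then $p_i(K)\cong K$. The image $X'$ of $X_j\to X_i$ is thus an extension of $Y$ by $K$ in $\Nc$, and $X\to X'$ is an isomorphism by the Short Five Lemma.
\end{proof}

\begin{proposition}\label{Proposition-Closure}
For any semi-abelian category $\Ac$, the subcategory $\Ac_c$ is closed in $\Nil_c(\Ac)$ under finite limits, finite colimits and central extensions. Hence it is a Lazard category, and its multilinear products $O_1,\dots,O_c$ are the restrictions of those of $\Ac$.
\end{proposition}
\begin{proof}
We may work in $\Pro(\Nil_c(\Ac))$, whose objects are of class at most $c$. By Proposition~\ref{Proposition-Test}, only binary coproducts remain to be considered. For a test pair $(P,f)$, let $P^\flat$ be the limit of the tower
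\[
\cdots\xrightarrow{f}P\xrightarrow{f}P.
\]
Then $\gr_nP^\flat$ is the limit of a tower all of whose arrows are $N^n$, so that it is $k$-linear. Thus $P^\flat$ is Lazard. Also $P^\flat+Q^\flat\cong(P+Q)^\flat$.

Let $X$ be Lazard and $e\colon P\to X$ a regular epimorphism. Each $ef^m$ is a regular epimorphism by Corollary~\ref{Corollary-Graded}, hence so is their limit $P^\flat\to X$. Its kernel pair is Lazard, and therefore a quotient of some $Q^\flat$. Thus $X$ is the coequalizer of a reflexive pair $(Q+P)^\flat\rightrightarrows P^\flat$. The coproduct of two such pairs is again a reflexive pair of Lazard objects, and its coequalizer is Lazard.
\end{proof}

\begin{theorem}[Lazard correspondence]\label{Theorem-Main}
Let $\Ac$ be a semi-abelian category and $\Bc=\Ab(\Ac)_k$. There is an exact and monadic functor $L\colon\Ac_c\to\Bc$ which is the identity on $\Bc$. Its monad is an operad
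\[
TV=\bigoplus_{n=1}^cO_n(V,\dots,V)_{S_n}
\]
whose terms are the multilinear products of $\Ac$. In particular, $\Ac_c\simeq\Bc^T$.
\end{theorem}
\begin{proof}
By the previous two propositions, $\Pro(\Ac_c)$ is a Lazard category with enough projectives. Let $F\dashv L$ be its adjunction from Proposition~\ref{Proposition-Projective}. If $X$ is in $\Ac_c$, then $LX$ is an iterated extension of the $\gr_nX$, and thus lies in $\Bc$. If $V$ is in $\Bc$, then so are the objects $\gr_nFV\cong O_n(V,\dots,V)_{S_n}$, which are built from $V$ by finite limits and colimits; hence $FV$ lies in $\Ac_c$. The adjunction therefore restricts, with a monad as stated. The restriction of $L$ is conservative and, being exact, preserves reflexive coequalizers. It is monadic by Beck's theorem.
\end{proof}

We call $L$ the \emph{Lie functor}. In spite of the choices made in its construction, it is canonical: it is the universal exact functor from $\Ac_c$ to an abelian category.

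\begin{theorem}\label{Theorem-Universal}
For every abelian category $\Dc$, restriction is an equivalence from the category of exact functors $\Ac_c\to\Dc$ to the category of exact functors $\Bc\to\Dc$, with quasi-inverse given by composition with $L$. In particular, an exact functor $\Ac_c\to\Bc$ which is the identity on $\Bc$ is isomorphic to $L$, by a unique isomorphism which is the identity on $\Bc$.
\end{theorem}
\begin{proof}
Let $E\colon\Ac_c\to\Dc$ be exact. For $V$ in $\Bc$, the filtration $E\gamma_nFV$ of $EFV$ has $k$-linear factors $E\gr_nFV$ of weight $n$. By Proposition~\ref{Proposition-Weights}, the arrow $EFV\to EV$ has a unique equivariant section $s_V$. Writing $\epsilon$ for the counit, put
\[
\theta_X=E\epsilon_X\circ s_{LX}\colon ELX\to EFLX\to EX.
\]
This is natural in $X$ and in $E$, and it is the identity when $X$ is abelian. Since $EL$ and $E$ are exact, induction along the $\gamma_nX$ shows that $\theta$ is an isomorphism. On the other hand, composing with $L$ and then restricting to $\Bc$ is the identity.
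\end{proof}

\begin{corollary}\label{Corollary-Classification}
The construction $(\Bc,T)\mapsto\Bc^T$ is a bijection between the equivalence classes of $k$-linear abelian categories with an operad of class at most $c$ and the equivalence classes of Lazard categories. Every exact functor between Lazard categories commutes with the Lie functors, up to isomorphism.
\end{corollary}
\begin{proof}
The construction is well defined by Proposition~\ref{Proposition-Algebras} and surjective by Theorem~\ref{Theorem-Main}. By Theorem~\ref{Theorem-Universal}, the forgetful functor of $\Bc^T$ is its Lie functor, so that the category $\Bc^T$ determines both $\Bc$ and the monad $T$. An exact functor $E$ preserves abelian objects, and Theorem~\ref{Theorem-Universal}, applied to $LE$, gives $LE\cong EL$.
\end{proof}

\begin{remark}\label{Remark-Sharp}
Every prime $p\leq c$ has to be inverted. The finite $p$-groups of class at most $c$ form a semi-abelian category; suppose that it had an exact functor $L$ to finite abelian $p$-groups extending the identity. Let $W=\Z/p\wr\Z/p$, which has class $p$. Send $g\in W$ to its image under $\langle g\rangle=L\langle g\rangle\to LW$. This map preserves the orders of elements. It is injective because $L$ preserves intersections, and hence bijective because $|LW|=|W|$. But $g^p=1$ has $p^{p-1}(2p-1)$ solutions in $W$, whereas in $LW$ the number of solutions is a power of $p$.
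\end{remark}

\begin{remark}
Further primes may be inverted. By the formula for $\gamma_n$ in Proposition~\ref{Proposition-Algebras}, an integer is invertible on all the $\gr_nX$ if and only if it is invertible on $LX$. Restricting to $\mathbb Q$-linear objects gives the semi-abelian form of Mal'tsev's correspondence.
\end{remark}

\section{Varieties}\label{Section-Varieties}

In this section, $\Vc$ is a semi-abelian variety. Then $\Ab(\Vc)$ is the category of modules over a ring $R$, and $\Ab(\Vc)_k$ that of modules over $R_k=k\otimes R$. We choose a unary term $t$ which acts on abelian algebras as multiplication by $N$; for groups, $t(x)=x^N$.

\begin{theorem}\label{Theorem-Varieties}
An algebra of class at most $c$ in $\Vc$ is Lazard if and only if $t$ is bijective on it. With $t^{-1}$ as an extra operation, the Lazard algebras form a variety $\Vc_c$. It is term equivalent to the variety of algebras over an operad $\Oc$ of $k$-modules in the ordinary sense, where $\Oc(n)=O_n(R_k,\dots,R_k)$ for $1\leq n\leq c$, and $\Oc(n)=0$ otherwise.
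\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{Proposition-Test}, for the free algebras of $\Nil_c(\Vc)$ with the endomorphisms which apply $t$ to each generator. So $\Vc_c$ is a variety. Its free algebra $P$ on one generator has $\ab P=R_k$, whence $P\cong FR_k$ by Corollary~\ref{Corollary-Section}. The bijection $\Hom(P,X)\cong\Hom(R_k,LX)$ shows that the equivalence $\Vc_c\simeq\Bc^T$ respects underlying sets.

It follows that $L$ preserves filtered colimits, and so do $T$ and its multilinear summands $O_n$. Hence $O_n$ preserves all colimits in each variable, and
\[
O_n(V_1,\dots,V_n)\cong\Oc(n)\otimes_{R_k^{\otimes n}}(V_1\otimes\dots\otimes V_n).
\]
The maps of Proposition~\ref{Proposition-Composition} make $\Oc$ an operad with $\Oc(1)=R_k$, and since they determine $\mu$, its algebras are the $T$-algebras. An equivalence of varieties which respects underlying sets is a term equivalence.
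\end{proof}

Explicitly: there are terms in the operations of $\Vc$ and $t^{-1}$ which define, on every Lazard algebra, an abelian group structure and a family of multilinear operations. Conversely, each operation of $\Vc$ is a finite sum of these multilinear operations, with repeated arguments allowed. This sum is the Baker--Campbell--Hausdorff formula of $\Vc$. For groups, Theorem~\ref{Theorem-Universal} shows that we recover Lazard's Lie ring.

\begin{remark}
A finite algebra of class at most $c$ and of order prime to $c!$ is Lazard, and on it $t^{-1}$ is a power of $t$. For instance, any such loop carries an abelian group operation defined by a loop word. The class must be measured here by the Higgins commutators. Indeed, for distinct odd primes $p$ and $q$ there are non-associative loops which are central extensions of $\Z/p$ by $\Z/q$, whereas a finite multilinear algebra is the product of its primary components.
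\end{remark}

\section{Cohomology}\label{Section-Cohomology}

In this section we apply the correspondence to the (co)homology of \cite{GVdL}. We identify $\Ac_c$ with $\Bc^T$, write $T_+=\bigoplus_{n\geq2}T_n$, and let $\pi\colon T\to T_1$ be the projection. For $Y$ in $\Ac_c$ and $A$ in $\Bc$, let $\Centr(Y,A)$ be the group of isomorphism classes of central extensions of $Y$ by $A$ in $\Ac_c$, with the Baer sum. When $\Ac_c$ is monadic over sets, this is $H^2(Y,A)$ \cite[Theorem 6.3]{GVdL}.

\begin{proposition}\label{Proposition-Central}
An extension $q\colon X\to Y$ in $\Ac_c$ is central if and only if the structure map $T_+LX\to LX$ factors over $T_+Lq$.
\end{proposition}
\begin{proof}
Let $K$ be the kernel. A cooperator $K\times X\to X$ must have the addition $LK\oplus LX\to LX$ as its underlying arrow. By additivity in each variable, the addition is a morphism of algebras precisely when $O_n(LK,LX,\dots,LX)\to LX$ is zero for all $n\geq2$. By right exactness and symmetry, this is the stated condition.
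\end{proof}

If $Y$ is the algebra $y\colon TV\to V$, a \emph{cocycle} is an arrow $z\colon TV\to A$ which vanishes on $T_1V$ and satisfies
\[
z\circ\mu_V=z\circ\pi_{TV}+z\circ Ty.
\]
A \emph{coboundary} is a cocycle of the form $h\circ(y-\pi_V)$, for $h\colon V\to A$. We write $QV$ for the quotient of $T_+V$ by the images of the composition maps of Proposition~\ref{Proposition-Composition} for which $n\geq2$ and some $m_i\geq2$.

\begin{theorem}\label{Theorem-H2}
\begin{enumerate}
\item The kernel of the homomorphism $\Centr(Y,A)\to\Ext_\Bc(LY,A)$ induced by $L$ is the group of cocycles modulo coboundaries.
\item When $Y$ is abelian, there is a natural isomorphism
\[
\Centr(Y,A)\cong\Ext_\Bc(Y,A)\oplus\Hom(QY,A).
\]
If $\Ac_c$ is moreover monadic over sets, then $QY\cong H_2Y$, and the universal coefficient sequence of \cite[Theorem 7.2]{GVdL} extends to a naturally split short exact sequence
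\[
0\to\Ext_\Bc(H_1Y,A)\to H^2(Y,A)\to\Hom(H_2Y,A)\to0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
All functors of $A$ that occur preserve finite products \cite[Proposition 6.1]{GVdL}, so that natural maps between them are homomorphisms.

1. Let $q\colon V\oplus A\to V$ and $r\colon V\oplus A\to A$ be the projections. By Proposition~\ref{Proposition-Central}, a central extension with underlying arrow $q$ has a structure map of the form
\[
w=(y\circ Tq,\ r\circ\pi+z\circ Tq)
\]
for a unique $z$ vanishing on $T_1V$. We have $\pi\mu=\pi\pi$ by Proposition~\ref{Proposition-Composition}, and $\pi\circ Tw=w\circ\pi$. Hence the equation $w\circ\mu=w\circ Tw$ reduces to the cocycle condition composed with the epimorphism $TTq$. Replacing $r$ by $r+hq$ adds $h\circ(y-\pi_V)$ to $z$.

2. Let $A\to W\to Y$ be an extension in $\Bc$. As $Y$ is abelian, Proposition~\ref{Proposition-Central} shows that a structure of central extension on it is given by a composite
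\[
T_+W\to T_+Y\xrightarrow{z}A\to W.
\]
Any composite of two such operations is zero, so that the associativity axiom says exactly that $z$ factors over $QY$. An isomorphism of extensions in $\Bc$ is a morphism of algebras if and only if the two arrows $z$ coincide. This gives the isomorphism.

Now choose an epimorphism $V\to Y$ with $V$ projective in $\Bc$, so that $FV\to Y$ is a projective presentation. An arrow over $Y$ from $FV$ to a central extension restricts on $T_+V$ to $T_+V\to QY\xrightarrow{z}A$. Hence the centralization of the presentation is $V\oplus QY\to Y$, with $z$ the inclusion of $QY$. The Hopf formula \cite[Theorem 5.4]{GVdL} gives $H_2Y\cong QY$, and the last arrow of the sequence sends an extension to its $z$.
\end{proof}

For groups, the next statement goes back to \cite{EHZ,GG}.

\begin{corollary}
Let $\Ac$ be algebraically coherent, $Y$ a Lazard object of class at most $c-1$, and $A$ in $\Bc$. Then $\Centr(Y,A)$ is the group of all central extensions of $Y$ by $A$ in $\Ac$.
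\end{corollary}
\begin{proof}
The domain $X$ of such an extension satisfies $\gamma_{c+1}X=[\gamma_cX,X]\leq[A,X]=0$, and it is Lazard by Proposition~\ref{Proposition-Closure}.
\end{proof}

Recall that in a variety with free algebra comonad $G$, the Barr--Beck groups $H_nX$ and $H^n(X,A)$ are the homology and cohomology in degree $n-1$ of $\ab G^{\bullet+1}X$ and $\Hom(\ab G^{\bullet+1}X,A)$. For algebras over an operad $\Oc$ they are, up to this shift, the Andr\'e--Quillen groups with trivial coefficients; we denote them by $H^\Oc_n$ and $H_\Oc^n$.

\begin{theorem}\label{Theorem-Comparison}
Let $\Vc$ be a semi-abelian variety whose algebras are of class at most $c$, and $\Oc$ the operad of Theorem~\ref{Theorem-Varieties}. For every Lazard algebra $X$, every $R_k$-module $A$ and every $n\geq1$ there are natural isomorphisms
\[
H_nX\cong H_n^\Oc(LX),\qquad H^n(X,A)\cong H^n_\Oc(LX,A),
\]
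where the left-hand sides are computed in $\Vc$.
\end{theorem}
\begin{proof}
Let $P$ be the free $\Vc$-algebra on a set $S$, and let $f$ apply $t$ to each generator. The colimit of $P\xrightarrow{f}P\xrightarrow{f}\cdots$ is Lazard, since $\gr_n$ preserves filtered colimits. By Proposition~\ref{Proposition-Test}, it is the free $\Vc_c$-algebra on $S$. As $G$ and $\ab$ preserve filtered colimits, free $\Vc_c$-algebras have $H_n=0$ in $\Vc$ for $n\geq2$.

Let $X_\bullet\to X$ be the comonadic resolution of $X$ in $\Vc_c$. By Theorem~\ref{Theorem-Varieties}, the complex $\ab X_\bullet$ computes the right-hand sides. Consider the double complex $\ab G^{p+1}X_q$. For fixed $q$ it resolves $\ab X_q$, by the first paragraph. For fixed $p$ it resolves $\ab G^{p+1}X$, because $X_\bullet\to X$ is contractible as an augmented simplicial set and $G$ factors over the underlying set functor. Its total complex is thus quasi-isomorphic to both $\ab X_\bullet$ and $\ab G^{\bullet+1}X$, which proves the first isomorphism. After tensoring with $k$, all three are non-negative complexes of free $R_k$-modules, so that the quasi-isomorphisms become homotopy equivalences. Applying $\Hom(-,A)$ gives the second.
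\end{proof}

\end{document}
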